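\documentclass[12pt, letterpaper, reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tH}{\tilde{H}}

\title[Hook-Lengths, Crosscaps and Macdonald Polynomials]
{Hook-Lengths, Macdonald Polynomials and the Letellier--Rodriguez-Villegas Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sums of hook-length products and Macdonald polynomials govern the point counts of character stacks of surfaces.
In 2020, Letellier and Rodriguez-Villegas extended these sums to non-orientable surfaces and conjectured a closed formula for the once-punctured projective plane.
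They also observed that the polynomiality proved by Mellit for an even number of crosscaps appears to fail only in a very restricted way for an odd number.
We prove their conjecture.
We then confirm their observation, for every odd number of crosscaps and every number of punctures, and we compute the polar parts exactly.
\end{abstract}

\maketitle

\section{Introduction}

Sums over partitions weighted by hook-lengths appear in combinatorics, gauge theory and algebraic geometry.
The best known example is the formula of Nekrasov and Okounkov \cite{NO}.
Hausel, Letellier and Rodriguez-Villegas \cite{HRV,HLRV} attached a two-parameter sum of this kind to each punctured orientable surface, in order to describe the cohomology of its character varieties.
For the torus, the sum was evaluated by Rains and Warnaar \cite{RW18} and by Carlsson and Rodriguez-Villegas \cite{CRV}.
For all orientable surfaces, Mellit \cite{Mel} proved that its normalized plethystic logarithm has polynomial coefficients.
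In 2020, Letellier and Rodriguez-Villegas \cite{LRV} introduced the corresponding sums for non-orientable surfaces.
They conjectured an evaluation for the projective plane and made an experimental prediction about the denominators in general.
To our knowledge both questions have remained open, and we settle them here.

Our method comes from Yang's proof \cite{Yang} of Amdeberhan's hook-content conjectures.
There, a sum over partitions is written as a pairing of two Gaussian vectors and is evaluated by reflecting vertex operators at these vectors.
Such reflections also underlie the free boundary Schur process \cite{BBNV}.
We apply them to the vertex operator whose constant term is Macdonald's operator.

Let $\mathcal P$ be the set of partitions, and let $\lambda'$ be the conjugate of $\lambda$.
A cell $s=(i,j)\in\lambda$ has arm $a=\lambda_i-j$ and leg $l=\lambda'_j-i$.
For indeterminates $z,w$, put
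\begin{equation*}
\kappa_\lambda=\prod_{s\in\lambda}(z^{2a+1}-w^{2l+1}),\qquad
N_\lambda=\prod_{s\in\lambda}(z^{2a+2}-w^{2l})(z^{2a}-w^{2l+2}).
\end{equation*}
Let $\tH_\lambda(\bm x)=\tH_\lambda(\bm x;z^2,w^2)$ be the modified Macdonald polynomial.
The sum attached in \cite{LRV} to the connected sum of $r$ projective planes with $k\geq1$ punctures is
\begin{equation}\label{eqn:Omega}
\Omega_{r,k}=\sum_{\lambda\in\mathcal P}\frac{\kappa_\lambda^{\,r}}{N_\lambda}\,
\tH_\lambda(\bm x_1)\cdots\tH_\lambda(\bm x_k).
\end{equation}
For a $k$-tuple $\bm\mu=(\mu^1,\dots,\mu^k)$ of partitions of $n\geq 1$, let $\HH_{\bm\mu}(z,w)$ be the coefficient of $\bm x_1^{\mu^1}\cdots\bm x_k^{\mu^k}$ in
\begin{equation*}
(z^2-1)(1-w^2)\Log\Omega_{r,k},
\end{equation*}
where $\Log$ is the plethystic logarithm.
By \cite{LRV}, the specialization $zw=1$ of $\HH_{\bm\mu}$ gives, up to an explicit factor, the $E$-series of the generic character stacks of this surface.
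For $r=2g$, the sum \eqref{eqn:Omega} coincides with that of \cite{HLRV} in genus $g$.

The first theorem is the identity that Letellier and Rodriguez-Villegas inferred from the mixed Poincar\'e series of the stacks with $r=k=1$.

\begin{thm}[=Conjecture in \cite{LRV}, Section 1.2]\label{thm:main}
With $m_\lambda$ the monomial symmetric functions,
\begin{equation*}
(z^2-1)(1-w^2)\Log\Big(\sum_{\lambda\in\mathcal P}\frac{\kappa_\lambda}{N_\lambda}\tH_\lambda\Big)
=(z-w)\,m_{(1)}+\frac{1}{z^2+1}\,m_{(2)}+m_{(1^2)}.
\end{equation*}
\end{thm}

In terms of the ordinary Macdonald polynomials $P_\lambda$, this is a Littlewood identity.
Write $(x;q)_\infty=\prod_{i\geq0}(1-xq^i)$.

\begin{cor}\label{cor:littlewood}
For indeterminates $z,v$,
\begin{equation*}
\sum_{\lambda\in\mathcal P}\prod_{s\in\lambda}\frac{1-z^{2a+1}v^{2l+1}}{1-z^{2a+2}v^{2l}}\cdot P_\lambda(\bm x;z^2,v^2)
=\prod_i\frac{(zvx_i;z^2)_\infty}{(x_i;z^2)_\infty}
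\prod_{i<j}\frac{(v^2x_ix_j;z^2)_\infty}{(x_ix_j;z^2)_\infty}.
\end{equation*}
\end{cor}

At $v=z$ this is Schur's formula for $\sum_\lambda s_\lambda$.
The closest earlier results are Macdonald's Littlewood identities \cite[VI.7, Example 4]{Mac} and Kawanaka's identity, proved in \cite{LSW}; see also \cite{RW21}.
They have the same double product, but different single products and different coefficients.

For even $r$, Mellit's theorem \cite{Mel} states that $\HH_{\bm\mu}\in\mathbb Z[z,w]$.
Theorem \ref{thm:main} shows that this fails for odd $r$.
For $k=1$, it was observed experimentally in \cite[Section 1.2]{LRV} that the only denominator seems to be $z^2+1$ (written $q^2+1$ there), and that it seems to occur only if $n\equiv2\pmod4$ and all parts are even.
Call $\bm\mu$ \emph{exceptional} if $\bm\mu=2\bm\nu$ for a $k$-tuple $\bm\nu$ of partitions of an odd integer.
We prove the observation for all $k$ and identify the polar part.

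\begin{thm}\label{thm:integrality}
Let $r\geq1$ be odd and let $k\geq1$.
\begin{enumerate}
\item[(a)] If $\bm\mu$ is not exceptional, then $\HH_{\bm\mu}(z,w)\in\mathbb Z[z,w]$.
\item[(b)] If $\bm\mu=2\bm\nu$ is exceptional, then $1+w$ divides $\HH_{\bm\nu}(-1,w)$, and
\begin{equation*}
\HH_{\bm\mu}(z,w)+\frac{\HH_{\bm\nu}(-1,w^2)}{(1+z^2)(1+w^2)}\in\mathbb Z[z,w].
\end{equation*}
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:sharp}
For odd $r\geq3$, the function $\HH_{\bm\mu}$ is a polynomial if and only if $\bm\mu$ is not exceptional.
\end{cor}

These are statements about the functions $\HH_{\bm\mu}$.
We make no claim about mixed Hodge numbers for $r\geq2$, where the naive analogue of the conjecture of \cite{HLRV} is known to fail \cite{Sco}.

Finally, reflecting between two Gaussian vectors gives a formula of Nekrasov--Okounkov type, in which $\Exp$ is the plethystic exponential.

\begin{thm}\label{thm:NO}
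For indeterminates $q,t,T$,
\begin{multline*}
\sum_{\lambda\in\mathcal P}T^{|\lambda|}\prod_{s\in\lambda}
\frac{q^{2a+1}-t^{2l+1}}{(q^{a+1}-t^{l})(q^{a}-t^{l+1})}\\
=\Exp\Big(\frac{(q-t)T+(q+t)T^2}{(q-1)(1-t)(1-T^2)}
+\frac{t(t-q)T^2-qtT^4}{(q^2-1)(1-t^2)(1-T^4)}\Big).
\end{multline*}
\end{thm}

Section \ref{sec:pre} collects the facts on Macdonald polynomials and vertex operators that we use.
Section \ref{sec:single} identifies $\Omega_{1,1}$ with a Gaussian vector and proves Theorem \ref{thm:main} and Corollary \ref{cor:littlewood}.
Section \ref{sec:glue} pairs this vector with other vectors and proves Theorems \ref{thm:integrality} and \ref{thm:NO} and Corollary \ref{cor:sharp}.

\section{Preliminaries}\label{sec:pre}

Throughout, we write
\begin{equation*}
q=z^2,\qquad t=w^2,\qquad \theta=zw,\qquad Q_m=(q^m-1)(1-t^m),\qquad Q=Q_1.
\end{equation*}
Our general references are \cite{Mac} and \cite{GHT}.

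\subsection{Symmetric functions and Macdonald polynomials}
Let $\Lambda=\mathbb Q(z,w)[p_1,p_2,\dots]$ be the ring of symmetric functions, where $p_m$ is the $m$-th power sum, and put $\partial_m=\partial/\partial p_m$.
The Adams operation $\psi_d$ raises $z$, $w$, $T$ and all the variables of every alphabet to the $d$-th power, so that $\psi_dp_m=p_{dm}$.
For a series $f$ without constant term,
\begin{equation*}
\Exp f=\exp\sum_{d\geq1}\frac{\psi_df}{d},\qquad
\Log(1+f)=\sum_{d\geq1}\frac{\text{m\"ob}(d)}{d}\,\psi_d\log(1+f),
\end{equation*}
where $\text{m\"ob}$ is the M\"obius function.
These two operations are mutually inverse.

By definition, the substitution $p_m\mapsto(1-t^{-m})p_m$ sends
\begin{equation}\label{eqn:HtoP}
\tH_\lambda\longmapsto \prod_{s\in\lambda}t^{l}(1-q^at^{-l-1})\cdot P_\lambda(\bm x;q,t^{-1}).
\end{equation}
Haglund, Haiman and Loehr \cite{HHL} proved that
\begin{equation}\label{eqn:HHL}
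\tH_\lambda(\bm x)=\sum_{\sigma:\lambda\to\mathbb Z_{>0}}q^{\mathrm{inv}(\sigma)}t^{\mathrm{maj}(\sigma)}\prod_{s\in\lambda}x_{\sigma(s)}.
\end{equation}
Here $\mathrm{maj}(\sigma)$ is the sum of the major indices of the column words of $\sigma$, and $\mathrm{inv}(\sigma)$ is a nonnegative integer that vanishes when $\lambda$ is a single column.

\subsection{Inner product and the Pieri rule}
Let $\langle\cdot|\cdot\rangle$ be the symmetric bilinear form on $\Lambda$ for which $\langle1|1\rangle=1$ and the adjoint of multiplication by $p_m$ is
\begin{equation*}
p_m^\perp=mQ_m\partial_m.
\end{equation*}
In degree $n$ it is $(-1)^n$ times the $*$-product of \cite{GHT}.
Writing $|\lambda\rangle=\tH_\lambda$, we have
\begin{equation}\label{eqn:orth}
\langle\lambda|\mu\rangle=\delta_{\lambda\mu}N_\lambda.
\end{equation}
We also pair elements of $\Lambda$ with infinite sums of homogeneous elements.

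For a cell $s=(i,j)$, put $\chi_s=q^{j-1}t^{i-1}$.
For a partition $\mu$, let $A(\mu)$ be the set of cells that can be added to $\mu$, and $B(\mu)$ the set of cells that can be removed.
Define
\begin{equation}\label{eqn:R}
R_\mu(u)=(u-1)\prod_{s\in\mu}\frac{(u-q\chi_s)(u-t\chi_s)}{(u-\chi_s)(u-qt\chi_s)},\qquad
\varepsilon_\mu=1+Q\sum_{s\in\mu}\chi_s.
\end{equation}
Then $R_\mu(0)=-1$, and $R_\mu(u)=u-\varepsilon_\mu+O(u^{-1})$ at infinity.
Put $\xi_j=q^{\mu_j}t^{j-1}$.
Telescoping along the rows gives, for any $n$ with $\mu_n=0$,
\begin{equation}\label{eqn:Rrows}
R_\mu(u)=(u-\xi_n)\prod_{j<n}\frac{u-\xi_j}{u-t\xi_j}
=\frac{\prod_{s\in A(\mu)}(u-\chi_s)}{\prod_{s\in B(\mu)}(u-qt\chi_s)}.
\end{equation}
Macdonald's Pieri rule \cite[VI (6.24)]{Mac}, in the form given by Garsia and Tesler \cite{GT}, reads
\begin{align}
p_1|\mu\rangle&=\sum_{s\in A(\mu)}d^+_\mu(s)\,|\mu+s\rangle,&
d^+_\mu(s)&=\Res_{u=\chi_s}\frac{1}{R_\mu(u)}\frac{du}{u},\label{eqn:pieri+}\\
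p_1^\perp|\mu\rangle&=\sum_{s\in B(\mu)}d^-_\mu(s)\,|\mu-s\rangle,&
d^-_\mu(s)&=-\Res_{u=qt\chi_s}R_\mu(u)\frac{du}{u}.\label{eqn:pieri-}
\end{align}
All these coefficients are nonzero.

\subsection{Vertex operators}
For sequences $\bm\alpha=(\alpha_m)_{m\geq1}$ and $\bm\beta=(\beta_m)_{m\geq1}$, put
\begin{equation*}
\Gamma_-(\bm\alpha)=\exp\sum_m\frac{\alpha_mp_m}{mQ_m},\qquad
\Gamma_+(\bm\alpha)=\exp\sum_m\alpha_m\partial_m,\qquad
(\bm\alpha,\bm\beta)=\sum_m\frac{\alpha_m\beta_m}{mQ_m}.
\end{equation*}
Whenever the last sum occurs below, it converges as a formal series in $u^{-1}$ or in $T$.
The operators $\Gamma_\pm(\bm\alpha)$ are adjoint to each other, and $\Gamma_+(\bm\alpha)$ is the shift $p_m\mapsto p_m+\alpha_m$.
Let $L_0$ be the degree operator, and write $T\bm\alpha=(T^m\alpha_m)_m$.
Then
\begin{equation}\label{eqn:comm}
\begin{gathered}
\Gamma_+(\bm\alpha)\Gamma_-(\bm\beta)=e^{(\bm\alpha,\bm\beta)}\,\Gamma_-(\bm\beta)\Gamma_+(\bm\alpha),\\
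T^{L_0}\Gamma_-(\bm\alpha)=\Gamma_-(T\bm\alpha)T^{L_0},\qquad
\Gamma_+(\bm\alpha)T^{L_0}=T^{L_0}\Gamma_+(T\bm\alpha).
\end{gathered}
\end{equation}

With $\bm\omega(u)=(-Q_mu^m)_m$, the Macdonald vertex operator is
\begin{equation*}
\eta(u)=\Gamma_-\big(\bm\omega(u)\big)\,\Gamma_+\big(\bm\omega(u^{-1})\big)=\sum_{j\in\mathbb Z}D_ju^j.
\end{equation*}
The operator $D_j$ has degree $j$, and its adjoint is $D_{-j}$.
By \cite{GHT},
\begin{equation*}
D_0|\mu\rangle=\varepsilon_\mu|\mu\rangle.
\end{equation*}
Since $[\eta(u),p_1]=-Qu^{-1}\eta(u)$, we have $[D_0,p_1]=-QD_1$ and, taking adjoints, $[p_1^\perp,D_0]=-QD_{-1}$.
Therefore
\begin{equation}\label{eqn:D1}
D_1|\mu\rangle=-\sum_{s\in A(\mu)}\chi_sd^+_\mu(s)|\mu+s\rangle,\qquad
D_{-1}|\mu\rangle=-\sum_{s\in B(\mu)}\chi_sd^-_\mu(s)|\mu-s\rangle.
\end{equation}

\section{The partition function of one crosscap}\label{sec:single}

This section computes $\Omega_{1,1}$ in the power sum coordinates and deduces Theorem \ref{thm:main} and Corollary \ref{cor:littlewood}.

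\subsection{A Gaussian formula}
Define the sequence $\bm c$ by
\begin{equation*}
c_m=\begin{cases}z^m-w^m,& m\text{ odd},\\ 1-z^mw^m,& m\text{ even},\end{cases}
\end{equation*}
and consider the two vectors
\begin{equation*}
|G\rangle=\exp\sum_m\frac{p_m^2}{2mQ_m},\qquad |C\rangle=\Gamma_-(\bm c)|G\rangle.
\end{equation*}
We call $|C\rangle$ the \emph{crosscap state}.

\begin{thm}\label{thm:gauss}
We have
\begin{equation}\label{eqn:gauss}
\sum_{\lambda\in\mathcal P}\frac{\kappa_\lambda}{N_\lambda}\tH_\lambda
=\exp\sum_{m\geq1}\frac{p_m^2+2c_mp_m}{2mQ_m}=|C\rangle.
\end{equation}
\end{thm}

By \eqref{eqn:orth}, an equivalent statement is
\begin{equation}\label{eqn:moment}
\langle C|\lambda\rangle=\kappa_\lambda\qquad\text{for all }\lambda\in\mathcal P.
\end{equation}

\subsection{Proof of Theorem \ref{thm:gauss}}
We show that both sides of \eqref{eqn:moment} satisfy two recursions which have only one solution.
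The recursions come from the following reflection rules.
The first is the analogue for our inner product of the rules used in \cite[Section 3.2]{Yang}.

\begin{lem}\label{lem:reflect}
We have
\begin{equation}\label{eqn:reflect}
\Gamma_+(\bm\alpha)|G\rangle=e^{(\bm\alpha,\bm\alpha)/2}\,\Gamma_-(\bm\alpha)|G\rangle,
\end{equation}
and, in each degree as Laurent series in $u^{-1}$,
\begin{equation}\label{eqn:eta-reflect}
(u+z-w-\theta u^{-1})\,\eta(u)|C\rangle
=(u-u^{-1})\,\Gamma_-\big(\bm\omega(u)\big)\Gamma_-\big(\bm\omega(u^{-1})\big)|C\rangle.
\end{equation}
\end{lem}
\noindent{\bf Proof:}
Replacing $p_m$ by $p_m+\alpha_m$ in $|G\rangle$ gives \eqref{eqn:reflect}.
Take $\bm\alpha=\bm\omega(u^{-1})$.
By \eqref{eqn:comm} and \eqref{eqn:reflect},
\begin{equation*}
\Gamma_+(\bm\alpha)|C\rangle=\rho\cdot\Gamma_-(\bm\alpha)|C\rangle,\qquad
\log\rho=-\sum_m\frac{c_mu^{-m}}{m}+\sum_h\frac{Q_hu^{-2h}}{2h}.
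\end{equation*}
The coefficient of $u^{-m}/m$ in $\log\rho$ is $w^m-z^m$ for odd $m$.
For $m=2h$ it is $Q_h-c_m=z^m+w^m-2$.
In both cases it equals $(-z)^m+w^m-1-(-1)^m$, so
\begin{equation*}
\rho=\frac{1-u^{-2}}{(1+zu^{-1})(1-wu^{-1})}=\frac{u-u^{-1}}{u+z-w-\theta u^{-1}}.
\end{equation*}
Applying $\Gamma_-(\bm\omega(u))$ gives \eqref{eqn:eta-reflect}.
$\Box$

\begin{lem}\label{lem:rec}
The numbers $\phi_\lambda=\langle C|\lambda\rangle$ satisfy, for every partition $\mu$,
\begin{align}
\sum_{s\in A(\mu)}d^+_\mu(s)\phi_{\mu+s}-\sum_{s\in B(\mu)}d^-_\mu(s)\phi_{\mu-s}&=(z-w)\phi_\mu,\label{eqn:rec1}\\
\sum_{s\in A(\mu)}\chi_sd^+_\mu(s)\phi_{\mu+s}-\sum_{s\in B(\mu)}\theta\chi_sd^-_\mu(s)\phi_{\mu-s}&=(z-w)\varepsilon_\mu\phi_\mu.\label{eqn:rec2}
\end{align}
\end{lem}
\noindent{\bf Proof:}
Differentiation gives $p_1^\perp|C\rangle=(p_1+z-w)|C\rangle$.
Pairing this with $|\mu\rangle$ and using \eqref{eqn:pieri+} and \eqref{eqn:pieri-} gives \eqref{eqn:rec1}.

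In each degree, the right side of \eqref{eqn:eta-reflect} is a Laurent polynomial in $u$ that changes sign under $u\mapsto u^{-1}$.
Its constant term therefore vanishes, that is,
\begin{equation*}
\big(D_{-1}+(z-w)D_0-\theta D_1\big)|C\rangle=0.
\end{equation*}
Hence $\langle C|D_1+(z-w)D_0-\theta D_{-1}|\mu\rangle=0$.
By \eqref{eqn:D1}, this is \eqref{eqn:rec2}.
$\Box$

\begin{lem}\label{lem:unique}
A solution $(\phi_\lambda)$ of \eqref{eqn:rec1} and \eqref{eqn:rec2} with $\phi_\emptyset=0$ vanishes identically.
\end{lem}
\noindent{\bf Proof:}
Suppose not.
Among the partitions $\nu$ of the smallest size with $\phi_\nu\neq0$, take the lexicographically largest.
Let $i$ be the number of its rows, let $s$ be the last cell of row $i$, and put $\mu=\nu-s$.
Subtract $t^i$ times \eqref{eqn:rec1} from \eqref{eqn:rec2}.
The terms indexed by partitions smaller in size than $\nu$ vanish.
So do those in which a cell is added to $\mu$ above row $i$, because these partitions are lexicographically larger than $\nu$.
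The only addable cell below row $i$, if there is one, is $(i+1,1)$.
It has $\chi=t^i$, so its term cancels.
We are left with $(\chi_s-t^i)\,d^+_\mu(s)\,\phi_\nu=0$.
This is impossible, since $\chi_s=q^{\nu_i-1}t^{i-1}\neq t^i$.
$\Box$

\medskip
Next we compute how $\kappa_\mu$ changes when one cell is added or removed.

\begin{lem}\label{lem:ratio}
Let $\gamma=(z-w)/(\theta-1)$. Then
\begin{equation*}
\frac{\kappa_{\mu+s}}{\kappa_\mu}=\gamma\,R_\mu(\theta\chi_s)\quad\text{for }s\in A(\mu),\qquad
\frac{\kappa_{\mu-s}}{\kappa_\mu}=\frac{\gamma}{R_\mu(\theta\chi_s)}\quad\text{for }s\in B(\mu).
\end{equation*}
\end{lem}
\noindent{\bf Proof:}
Put $f(a,l)=z^{2a+1}-w^{2l+1}$.
Let $s\in A(\mu)$ lie in row $i$, so that $\chi_s=\xi_i$, and choose $n>i$ with $\mu_n=0$.
Adding $s$ increases by one the legs of the cells above $s$ and the arms of the cells to its left.

For $j<i$, the cell above $s$ in row $j$ has arm $\mu_j-\mu_i-1$, and its leg changes from $i-j-1$ to $i-j$.
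For $i\leq j<n$, the cells of row $i$ in the columns $\mu_{j+1}+1,\dots,\mu_j$ have leg $j-i$.
Their contributions telescope to $f(\mu_i-\mu_{j+1},j-i)/f(\mu_i-\mu_j,j-i)$.
The new cell contributes $f(0,0)$, which cancels the denominator with $j=i$.
Thus
\begin{equation*}
\frac{\kappa_{\mu+s}}{\kappa_\mu}
=\prod_{j<i}\frac{f(\mu_j-\mu_i-1,i-j)}{f(\mu_j-\mu_i-1,i-j-1)}
\prod_{i<j<n}\frac{f(\mu_i-\mu_j,j-i-1)}{f(\mu_i-\mu_j,j-i)}\cdot f(\mu_i,n-i-1).
\end{equation*}
With $u=\theta\xi_i$, the three kinds of factors are, respectively,
\begin{equation*}
t\,\frac{u-\xi_j}{u-t\xi_j},\qquad \frac{u-\xi_j}{u-t\xi_j},\qquad \frac{t^{1-i}}{w}(u-\xi_n).
\end{equation*}
The powers of $t$ cancel.
In comparison with \eqref{eqn:Rrows}, only the factor
\begin{equation*}
\frac{u-\xi_i}{u-t\xi_i}=\frac{\theta-1}{\theta-t}=\frac1{w\gamma}
\end{equation*}
is missing.
This proves the first formula.

For $s\in B(\mu)$, the definition \eqref{eqn:R} gives
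\begin{equation*}
\frac{R_\mu(\theta\chi_s)}{R_{\mu-s}(\theta\chi_s)}=\frac{(\theta-q)(\theta-t)}{(\theta-1)(\theta-qt)}=\gamma^2.
\end{equation*}
The second formula now follows from the first, applied to $\mu-s$.
$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:gauss}:}
We have $\langle C|\emptyset\rangle=1=\kappa_\emptyset$.
By Lemmas \ref{lem:rec} and \ref{lem:unique}, it suffices to show that $\phi_\lambda=\kappa_\lambda$ satisfies \eqref{eqn:rec1} and \eqref{eqn:rec2}.
Fix $\mu$ and put
\begin{equation*}
S(u)=\frac{R_\mu(\theta u)}{R_\mu(u)}.
\end{equation*}
Since $qt=\theta^2$, the poles of $S$ are the points $\chi_s$ with $s\in A(\mu)$ and the points $\theta\chi_s$ with $s\in B(\mu)$.
They are simple, because the former have even exponents in $z,w$ and the latter have odd exponents.
By \eqref{eqn:pieri+}, \eqref{eqn:pieri-} and Lemma \ref{lem:ratio},
\begin{equation*}
d^+_\mu(s)\frac{\kappa_{\mu+s}}{\kappa_\mu}=\gamma\Res_{u=\chi_s}S(u)\frac{du}u,\qquad
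-d^-_\mu(s)\frac{\kappa_{\mu-s}}{\kappa_\mu}=\gamma\Res_{u=\theta\chi_s}S(u)\frac{du}u.
\end{equation*}
So the left sides of \eqref{eqn:rec1} and \eqref{eqn:rec2} are $\gamma\kappa_\mu$ times the sums of the residues, at all the poles of $S$, of $S(u)\,du/u$ and of $S(u)\,du$.
Now $S(0)=1$, and at infinity
\begin{equation*}
S(u)=\theta+(\theta-1)\varepsilon_\mu u^{-1}+O(u^{-2}).
\end{equation*}
By the residue theorem, the two sums are $\theta-1$ and $(\theta-1)\varepsilon_\mu$.
Since $\gamma(\theta-1)=z-w$, both recursions hold.
$\Box$

\subsection{The conjecture and the Littlewood identity}
\

\noindent{\bf Proof of Theorem \ref{thm:main}:}
We have $m_{(1)}=p_1$, $m_{(2)}=p_2$ and $m_{(1^2)}=(p_1^2-p_2)/2$.
The theorem therefore asserts that
\begin{equation*}
\log\Omega_{1,1}=\sum_{h\geq1}\frac1{hQ_h}\Big(\frac{p_h^2}2+(z^h-w^h)p_h+\frac{1-q^h}{2(1+q^h)}\,p_{2h}\Big).
\end{equation*}
On the right, the coefficient of $p_m/(mQ_m)$ is $c_m$ for odd $m$.
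Since $Q_{2h}=Q_h(1+q^h)(1+t^h)$, for $m=2h$ it is
\begin{equation*}
q^h-t^h+(1-q^h)(1+t^h)=1-q^ht^h=c_m.
\end{equation*}
So the assertion is \eqref{eqn:gauss}.
$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor:littlewood}:}
Put $v=w^{-1}$ and substitute $p_m\mapsto(-w)^m(1-t^{-m})p_m$ in \eqref{eqn:gauss}.
By \eqref{eqn:HtoP}, the left side becomes the sum in the corollary.
The logarithm of the right side becomes
\begin{equation*}
\sum_m\frac{(1-v^{2m})p_m^2}{2m(1-z^{2m})}
+\sum_{m\text{ odd}}\frac{(1-z^mv^m)p_m}{m(1-z^{2m})}
+\sum_{m\text{ even}}\frac{(v^m-z^m)p_m}{m(1-z^{2m})}.
\end{equation*}
Since $v^m-z^m=1-z^mv^m-(1-v^m)(1+z^m)$, this equals
\begin{equation*}
\sum_m\frac{(1-z^mv^m)p_m}{m(1-z^{2m})}+\sum_m\frac{(1-v^{2m})(p_m^2-p_{2m})}{2m(1-z^{2m})},
\end{equation*}
which is the logarithm of the stated product.
$\Box$

\section{Gluing formulas for the crosscap state}\label{sec:glue}

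\subsection{The pairing of two Gaussian vectors}
Put
\begin{equation*}
Z(\bm\alpha,\bm\beta)=\langle G|\Gamma_+(\bm\alpha)\,T^{L_0}\,\Gamma_-(\bm\beta)|G\rangle.
\end{equation*}
We evaluate it by repeated reflection, as in \cite[Section 4.1]{Yang}.
The result is a form of Mehler's formula.

\begin{lem}\label{lem:bounce}
We have
\begin{equation*}
\log Z(\bm\alpha,\bm\beta)=\sum_{h\geq1}\frac{T^{2h}}{2h(1-T^{2h})}
+\sum_{m\geq1}\frac{2\alpha_m\beta_mT^m+(\alpha_m^2+\beta_m^2)T^{2m}}{2mQ_m(1-T^{2m})}.
\end{equation*}
\end{lem}
\noindent{\bf Proof:}
By \eqref{eqn:comm},
\begin{equation*}
Z(\bm\alpha,\bm\beta)=e^{(\bm\alpha,T\bm\beta)}\langle G|\Gamma_-(T\bm\beta)\,T^{L_0}\,\Gamma_+(T\bm\alpha)|G\rangle.
\end{equation*}
Reflecting both operators by \eqref{eqn:reflect} and its adjoint gives
\begin{equation*}
Z(\bm\alpha,\bm\beta)=\exp\Big((\bm\alpha,T\bm\beta)+\tfrac12(T\bm\alpha,T\bm\alpha)+\tfrac12(T\bm\beta,T\bm\beta)\Big)\,Z(T\bm\beta,T\bm\alpha).
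\end{equation*}
Under iteration the arguments tend to zero $T$-adically, and the exponents add up to the second sum in the lemma.
The first sum is the logarithm of
\begin{equation*}
Z(0,0)=\prod_{m\geq1}\sum_{j\geq0}\binom{2j}{j}\frac{T^{2jm}}{4^j}=\prod_{m\geq1}(1-T^{2m})^{-1/2}.\qquad\Box
\end{equation*}

\subsection{Attaching a crosscap}
In this subsection $\partial_m$ acts on the power sums of an extra alphabet $\bm y$.
Let $F$ be a series, symmetric in each of $\bm x_1,\dots,\bm x_k,\bm y$.
We call $F$ \emph{regular} if its coefficients lie in $\mathbb Q[z,w]$.
Define
\begin{equation*}
\Delta=\sum_{m\geq1}\frac{mQ_m}{2}\,\partial_m^2-\sum_{h\geq1}(1+q^h)(1+t^h)\,\partial_{2h}.
\end{equation*}
The next theorem is a non-orientable counterpart of Mellit's gluing theorem \cite{Mel}, which treats the pairing of two different alphabets.
Here an alphabet is paired with itself, and the first-order part of $\Delta$ is needed to cancel poles.
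Graph expansions for operators of this shape go back to Getzler and Kapranov \cite{GK}.

\begin{thm}\label{thm:glue}
Let $F=\sum_{n\geq1}F_n$ be regular, with $F_n$ homogeneous of degree $n$ in each alphabet.
Then
\begin{equation*}
e^\Delta\Exp(F/Q)=\Exp(K/Q)
\end{equation*}
for a regular series $K$.
In each term of $K$, the degrees in $\bm y$ and in $\bm x_1$ have the same parity.
\end{thm}
\noindent{\bf Proof:}
We have $\Exp(F/Q)=e^U$ with $U=\sum_m\psi_mF/(mQ_m)$.
We expand $e^\Delta U^v/v!$ by the Leibniz rule.
The terms are indexed by \emph{diagrams} $\mathcal G$ on the vertex set $\{1,\dots,v\}$.
A diagram consists of
\begin{itemize}
\item a label $m_i\geq1$ at each vertex $i$, which selects a summand of $U$;
\item a multiset of edges $e$, loops allowed, with labels $n_e\geq1$, each of which applies $\partial_{n_e}$ at both of its ends;
\item a multiset of tails $f$, each attached to one vertex, with labels $h_f\geq1$, each of which applies $\partial_{2h_f}$ at that vertex.
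\end{itemize}
Let $\partial_{\mathcal G,i}$ be the product of the derivatives applied at $i$.
The weight of $\mathcal G$ is
\begin{equation*}
W(\mathcal G)=b_{\mathcal G}\,
\frac{\prod_en_eQ_{n_e}\prod_f\big(-(1+q^{h_f})(1+t^{h_f})\big)}{\prod_im_iQ_{m_i}}
\prod_i\partial_{\mathcal G,i}\,\psi_{m_i}F.
\end{equation*}
Here $1/b_{\mathcal G}$ is the product of $v!$, a factor $2$ for each loop, and the factorials of the multiplicities of the labelled edges and tails.
By the exponential formula, $\log(e^\Delta e^U)$ is the sum of $W(\mathcal G)$ over connected diagrams.
Only finitely many of them contribute in each degree in $\bm x_1$.

The series $\psi_mF$ involves only the power sums $p_{mj}(\bm y)$.
We may therefore assume that $m_i\mid n_e$ for every edge $e$ at $i$, and that $m_i\mid 2h_f$ for every tail $f$ at $i$.
Up to a regular factor, $W(\mathcal G)$ equals $P(q)P(t)$, where
\begin{equation*}
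P(x)=\frac{\prod_e(1-x^{n_e})\prod_f(1+x^{h_f})}{\prod_i(1-x^{m_i})}.
\end{equation*}
We claim the following for a connected diagram $\mathcal G$.
\begin{enumerate}
\item[(i)] If $\mathcal G$ has at least $v$ edges, then $P(x)$ is a polynomial.
\item[(ii)] If $\mathcal G$ is a tree and its labels $m_i,n_e,h_f$ have greatest common divisor $1$, then $(1-x)P(x)$ is a polynomial.
\end{enumerate}

Let $\zeta$ be a root of unity of order $j$, and let $I=\{i: j\mid m_i\}$.
At $\zeta$, the denominator of $P$ vanishes to order $|I|$, and each edge that meets $I$ contributes a zero to the numerator.
If some vertex lies outside $I$, take a spanning tree rooted there.
The edges leading from the vertices of $I$ towards the root then give $|I|$ zeros, as required.

If $I$ contains all the vertices, then every edge gives a zero, which completes the proof of (i).
In case (ii) one more zero is needed.
For $j=1$ it comes from $1-x$.
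For $j>1$, the number $j$ divides all the $m_i$ and $n_e$, so some tail has $j\nmid h_f$.
Since $j\mid2h_f$, we get $1+\zeta^{h_f}=0$.
This proves (ii).

Let $d\mathcal G$ be the diagram obtained by multiplying all labels by $d$.
Since $\partial_{dn}\psi_d=\psi_d\partial_n$ and a tree has $v-1$ edges, every tree satisfies
\begin{equation*}
W(d\mathcal G)=\frac1d\,\psi_dW(\mathcal G).
\end{equation*}
Let $K_0/Q$ be the sum of the weights of the trees in (ii), and let $K_1$ be the sum of the weights of the diagrams in (i).
By the claim, $K_0$ and $K_1$ are regular, and
\begin{equation*}
\log(e^\Delta e^U)=\sum_d\frac1d\,\psi_d(K_0/Q)+K_1.
\end{equation*}
Hence
\begin{equation*}
K=K_0+Q\sum_d\frac{\text{m\"ob}(d)}d\,\psi_dK_1
\end{equation*}
is regular.
The parity statement holds because each edge and each tail lowers the degree in $\bm y$ by an even number, and $\psi_d$ multiplies all degrees by $d$.
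$\Box$

\subsection{Proofs of Theorems \ref{thm:integrality} and \ref{thm:NO} and Corollary \ref{cor:sharp}}
\

\noindent{\bf Proof of Theorem \ref{thm:integrality}:}
Regard $\Omega_{r-1,k+1}$ as a series in $\bm x_1,\dots,\bm x_k,\bm y$.
By \eqref{eqn:moment}, pairing it with $\langle C|$ in the alphabet $\bm y$ gives $\Omega_{r,k}$.
Put
\begin{equation*}
\sigma_m^\pm=1+z^m+(\pm1)^m(1+w^m).
\end{equation*}
Then $c_m=\sigma_m^-$ for odd $m$, and $c_{2h}=\sigma_{2h}^--(1+q^h)(1+t^h)$.
So for every symmetric function $g$,
\begin{equation*}
\langle C|g\rangle=\exp\Big(\sum_m\frac{mQ_m}2\partial_m^2+\sum_mc_m\partial_m\Big)g\,\Big|_{p_m=0}
=\big(e^\Delta g\big)\big|_{p_m=\sigma_m^-}.
\end{equation*}
Since $r-1$ is even, Mellit's theorem says that $F=Q\Log\Omega_{r-1,k+1}$ is regular.
With $K$ as in Theorem \ref{thm:glue}, we obtain
\begin{equation*}
\Omega_{r,k}=\Exp(K/Q)\big|_{p_m(\bm y)=\sigma_m^-}.
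\end{equation*}

This substitution does not commute with the Adams operations, and that is the source of the poles.
Let $K^\pm$ be the regular series obtained from $K$ by setting $p_m(\bm y)=\sigma_m^\pm$.
We have $\sigma_{dm}^-=\psi_d\sigma_m^-$ for odd $d$, and $\sigma_{dm}^-=\psi_d\sigma_m^+$ for even $d$.
Therefore
\begin{equation*}
\log\Omega_{r,k}=\sum_{d\text{ odd}}\frac1d\,\psi_d(K^-/Q)+\sum_{d\text{ even}}\frac1d\,\psi_d(K^+/Q).
\end{equation*}
With $E=(K^+-K^-)/2$, this says that
\begin{equation}\label{eqn:key}
Q\Log\Omega_{r,k}=K^-+\frac{\psi_2E}{(1+z^2)(1+w^2)}.
\end{equation}

We denote the coefficients of $K^\pm$ and $E$ by subscripts, as for $\HH$.
If some part of $\bm\mu$ is odd, then $\psi_2E$ does not contribute, and $\HH_{\bm\mu}=K^-_{\bm\mu}\in\mathbb Q[z,w]$.
Otherwise $\bm\mu=2\bm\nu$, where $\bm\nu$ consists of partitions of some integer $n'$, and
\begin{equation}\label{eqn:key2}
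\HH_{\bm\mu}=K^-_{\bm\mu}+\frac{E_{\bm\nu}(z^2,w^2)}{(1+z^2)(1+w^2)}.
\end{equation}

At $w=-1$ we have $\sigma_m^+=\sigma_m^-$ for all $m$.
Hence $E_{\bm\nu}=(1+w)E'$ for a polynomial $E'$.
At $z=-1$ we have $\sigma_m^+=(-1)^m\sigma_m^-$ for all $m$.
By the parity statement in Theorem \ref{thm:glue}, it follows that
\begin{equation*}
K^+_{\bm\nu}(-1,w)=(-1)^{n'}K^-_{\bm\nu}(-1,w).
\end{equation*}
If $n'$ is odd, then $\bm\nu$ has an odd part, so $K^-_{\bm\nu}=\HH_{\bm\nu}$.
Thus
\begin{equation*}
(1+w)E'(-1,w)=\begin{cases}0,&n'\text{ even},\\ -\HH_{\bm\nu}(-1,w),&n'\text{ odd}.\end{cases}
\end{equation*}
Since $1+z^2$ divides $E'(z^2,w^2)-E'(-1,w^2)$, equation \eqref{eqn:key2} now gives (a) and (b) with $\mathbb Q[z,w]$ in place of $\mathbb Z[z,w]$.

It remains to show that the coefficients are integers.
Let $\mathcal A=\mathbb Z((w))((z))$.
Each $N_\lambda$ is a unit of $\mathcal A$, so by \eqref{eqn:HHL} the monomial coefficients of $\Omega_{r,k}$ lie in $\mathcal A$.
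The plethystic exponential of a series with coefficients in $\mathcal A$ is a product of integer powers of factors $1-z^iw^j\bm x^{\bm\alpha}$, so it also has coefficients in $\mathcal A$.
By induction on the degree, $\Log\Omega_{r,k}$ has coefficients in $\mathcal A$.
Since $1+z^2$ and $1+w^2$ are units of $\mathcal A$, and $\mathcal A\cap\mathbb Q[z,w]=\mathbb Z[z,w]$, the theorem follows.
$\Box$

\begin{ex}\label{ex:two}
Let $k=1$ and let $r$ be odd.
Then $\HH_{(1)}=(z-w)^r$, so Theorem \ref{thm:integrality} gives $\HH_{(2)}$ the polar part $(1+w^2)^{r-1}/(1+z^2)$.
Directly from the definition,
\begin{equation*}
\HH_{(2)}=\frac{(z-w)^r(z^3-w)^r}{(z^4-1)(z^2-w^2)}
+\frac{(z-w)^r(z-w^3)^r}{(z^2-w^2)(1-w^4)}
-\frac{(z-w)^{2r}}{2Q}-\frac{(z^2-w^2)^r}{2(1+z^2)(1+w^2)}.
\end{equation*}
At $z^2=-1$, the first and the last term each contribute half of this polar part.
For even $r$ their contributions cancel.
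\end{ex}

\noindent{\bf Proof of Corollary \ref{cor:sharp}:}
By Theorem \ref{thm:integrality}, it suffices to prove that $\HH_{\bm\nu}(-1,w)\neq0$ when $\bm\nu$ consists of partitions of an odd integer.
We do this by finding the leading term in $w$ over the field $\mathbb Q(z)$.
For a $k$-tuple $\bm\alpha$ of exponent vectors $\alpha^i$, each with sum $n$, put
\begin{equation*}
\delta(\bm\alpha)=(r-2)n^2+\sum_{i=1}^k\sum_{j\neq j'}\alpha^i_j\alpha^i_{j'}.
\end{equation*}
Since $r\geq3$, we have $\delta(\bm\alpha+\bm\beta)>\delta(\bm\alpha)+\delta(\bm\beta)$ for nonzero $\bm\alpha$ and $\bm\beta$.

For $|\lambda|=n$, the $w$-degree of $\kappa_\lambda^r/N_\lambda$ is $(r-2)\sum_j(\lambda'_j)^2$.
This is less than $(r-2)n^2$ unless $\lambda=(1^n)$, in which case the leading term is $(-1)^{rn+1}w^{(r-2)n^2}/(z^2-1)$.
By MacMahon's equidistribution of the major index and the inversion number, the major index of a word is at most the number of pairs of positions carrying different letters.
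So by \eqref{eqn:HHL}, the coefficient of $\bm x^\alpha$ in $\tH_\lambda$ has $w$-degree at most $\sum_{j\neq j'}\alpha_j\alpha_{j'}$.
For $\lambda=(1^n)$ it is a $t$-multinomial coefficient, which is monic of exactly this degree.

Hence the coefficient of $\bm x^{\bm\alpha}$ in $\Omega_{r,k}$ has leading term $(-1)^{rn+1}w^{\delta(\bm\alpha)}/(z^2-1)$.
By the strict superadditivity of $\delta$, the terms $\psi_d(\Omega_{r,k}-1)^j$ with $dj>1$ contribute only lower degrees to $\Log\Omega_{r,k}$.
After multiplying by $Q$, we find that the leading term of $\HH_{\bm\nu}$ in $w$ is $\pm w^{\delta(\bm\nu)+2}$.
Since $\HH_{\bm\nu}$ is a polynomial and this leading coefficient does not depend on $z$, we get $\HH_{\bm\nu}(-1,w)\neq0$.
$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:NO}:}
The substitution $w\mapsto-w$ fixes $\tH_\lambda$, $N_\lambda$ and the inner product.
Let $\bm c'$ be the image of $\bm c$ under it.
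Since
\begin{equation*}
\kappa_\lambda(z,w)\,\kappa_\lambda(z,-w)=\prod_{s\in\lambda}(q^{2a+1}-t^{2l+1}),
\end{equation*}
Theorem \ref{thm:gauss} and \eqref{eqn:orth} show that the sum in question is $Z(\bm c',\bm c)$.
We apply Lemma \ref{lem:bounce}.

For odd $m$, we have $c_mc'_m=q^m-t^m$ and $c_m^2+c_m'^2=2(q^m+t^m)$.
So the $m$-th term of the second sum in the lemma is $\psi_m(X)/m$, where
\begin{equation*}
X=\frac{(q-t)T+(q+t)T^2}{Q(1-T^2)}.
\end{equation*}
For $m=2h$, we have $c_m=c'_m=1-q^ht^h$, and $Q_{2h}+(1-q^ht^h)^2=(q^h-t^h)^2$.
So this term and the $h$-th term of the first sum add up to $\psi_h(Y)/h$, where
\begin{equation*}
Y=\frac{(q-t)^2T^2}{2Q_2(1-T^2)}.
\end{equation*}
Therefore
\begin{equation*}
\Log Z(\bm c',\bm c)=X-\tfrac12\psi_2X+Y=X+\frac{t(t-q)T^2-qtT^4}{Q_2(1-T^4)}.\qquad\Box
\end{equation*}

\begin{rmk}
Taking two equal crosscap states in Lemma \ref{lem:bounce}, the same computation gives
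\begin{equation*}
\sum_{\lambda\in\mathcal P}\frac{\kappa_\lambda^2}{N_\lambda}T^{|\lambda|}
=\Exp\Big(\frac{(z-w)^2\,T}{(z^2-1)(1-w^2)(1-T)}\Big).
\end{equation*}
This is the genus one identity conjectured in \cite{HRV} and proved in \cite{RW18,CRV}.
It is not new, but it is an independent check on Theorem \ref{thm:gauss} in all degrees.
\end{rmk}

\end{document}
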